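# On non-commutative crepant resolutions of fourfolds arising from dimer models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A consistent dimer model gives a non-commutative crepant resolution (NCCR) of a 3-dimensional Gorenstein toric singularity. If its edges carry non-negative integer weights, then the weights of the perfect matchings define a 3-dimensional lattice polytope over the perfect matching polygon. We show that for generic weights the associated 4-dimensional toric singularity has an NCCR. This follows from a theorem on extended Rees algebras of 3-dimensional Gorenstein singularities, which need not be toric. The proof completes the pull-back of a tilting bundle to a tilting complex by repeated silting reduction.

## 1. Introduction

Let $R$ be a Gorenstein normal domain. An *NCCR* of $R$ is an algebra $\operatorname{End}_R(M)$, with $M\neq0$ reflexive, which has finite global dimension and is maximal Cohen–Macaulay over $R$ [VdB2]. Van den Bergh conjectured that every Gorenstein toric singularity has one [VdB3, Conjecture 3.7].

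### 1.1. Background: NCCRs of toric singularities

For a lattice polytope $P$, we denote by $R_P$ the Gorenstein toric ring with toric diagram $P$. The conjecture is known in dimension three [Bro, IU2], for quasi-symmetric weights [ŠV1], and when the class group has rank at most one [VdB2, Tom, MS]. Hanihara and Nakajima obtain further families by pulling back tilting bundles to total spaces of vector bundles [HN].

In these cases $M$ can be taken to be a sum of modules of rank one. In dimension four this is not always possible [ŠV2], so a general construction must allow summands of higher rank.

### 1.2. Background: Gradings obtained via dimer models

Let $Q$ be the quiver of a consistent dimer model, and let $\Delta$ be its perfect matching polygon. A perfect matching $\mathsf D\subset Q_1$ determines a lattice point $[\mathsf D]\in\Delta$. Nakajima [Nak] studies the grading of the Jacobian algebra given by a single perfect matching. Its degree zero part is 2-representation infinite exactly when $[\mathsf D]$ is an interior point.

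We consider instead a weight $w:Q_1\to\mathbb Z_{\ge0}$. Put $w(\mathsf D)=\sum_{a\in\mathsf D}w(a)$ and
$$
P_w=\operatorname{conv}\{([\mathsf D],0),\ ([\mathsf D],w(\mathsf D))\mid \mathsf D\text{ is a perfect matching}\}\subset\mathbb R^3 .
$$
We call $w\ne0$ *generic* if the stability parameter
$$
\theta_w=\sum_{a\in Q_1}w(a)\,(e_{\mathsf{tl}(a)}-e_{\mathsf{hd}(a)})\in\mathbb Z^{Q_0}
$$
is generic, that is, every $\theta_w$-semistable representation of dimension vector $(1,\dots,1)$ is stable. This holds outside finitely many hyperplanes.

### 1.3. Main results

**Theorem 1.1** (see Theorem 5.2). *For every consistent dimer model and every generic weight $w$, the 4-dimensional ring $R_{P_w}$ has an NCCR.*

Every lattice polygon occurs here, and the ranks of the class groups are unbounded. One can also start from the polytope.

**Corollary 1.2** (see Corollary 5.3). *Let $g:\Delta\to\mathbb R_{\ge0}$ be a non-zero concave function on a lattice polygon, integral on lattice points, whose domains of linearity form a unimodular triangulation. Then for all sufficiently large $k$, the toric ring of*
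$$
P_k=\{(x,t)\mid x\in\Delta,\ 0\le t\le kg(x)\}
$$
*has an NCCR.*

Both statements follow from a theorem which does not require the singularity to be toric. Let $S$ be a 3-dimensional Gorenstein normal domain of finite type over $\Bbbk$, and let $Y\to\operatorname{Spec}S$ be a projective crepant resolution. For an effective divisor $E\neq0$ on $Y$, we consider the extended Rees algebra
$$
R(Y,E)=S[u]\oplus\bigoplus_{n>0}\mathrm H^0(Y,\mathcal O(-nE))\,u^{-n}\ \subset\ S[u^{\pm1}].
$$

**Theorem 1.3** (see Subsection 4.4). *Assume the following conditions.*

- **(C1)** *$\mathcal O(-E)$ is semiample, and $Y$ has a tilting bundle $T$ such that $\mathrm H^i(Y,\mathcal End(T)(-nE))=0$ for all $i>0$ and $n\ge0$.*
- **(C2)** *Every prime component $D$ of $E$ is smooth. If $D$ is proper, then it is rational and $\operatorname{Pic}Y\to\operatorname{Pic}D$ is surjective. If $D$ is not proper, then $\mathrm H^1(D,\mathcal O_D)=0$.*

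*Then $R(Y,E)$ is a Gorenstein normal domain. It has a projective crepant resolution with a tilting complex, and hence it has an NCCR.*

If $-E$ is ample and $Y$ has a tilting bundle, then (C1) holds for all large multiples of $E$ by Serre vanishing.

These results fall short of Van den Bergh's conjecture, even in dimension four. Our polytopes project onto one of their facets, and we need the vanishing in (C1).

We briefly explain the proof. The resolution $X$ is fibred over $Y$. In contrast to the situation of [HN], the pull-back of $T$ need not generate the derived category. We filter the missing part by subquotients which live on curves and surfaces in $Y$.

For fibres of dimension two, the construction of [VdB1] meets an obstruction in $\mathrm H^2$ (cf. [TU]). Our main observation is that, for a suitable order of the components of $E$, the sheaf carrying this obstruction has the form $\omega_D\otimes(\text{a big line bundle})$. The remaining extensions then have degree one and all point in the same direction.

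We remove them by universal extensions as in [DR, VdB1, HP], and assemble the pieces by silting reduction [AI, IY]. A related gluing of silting objects is used for blow-ups in [Bak].

The paper is organized as follows. Section 2 collects facts on silting objects. In Section 3 we construct $X$ and the filtration. In Section 4 we prove Theorem 1.3, and in Section 5 we apply it to dimer models.

### 1.4. Notation and Conventions

The field $\Bbbk$ is algebraically closed of characteristic zero. For a variety $X$, we write $\mathcal D(X)$ for the unbounded derived category of quasi-coherent sheaves, and $\mathcal H^n$ for cohomology sheaves.

An object $V$ of a triangulated category is *presilting* if $\operatorname{Hom}(V,V[n])=0$ for all $n>0$. It is *silting* if moreover $\operatorname{thick}V$ is the whole category. It is *tilting* if it is silting and the vanishing holds for all $n\ne0$.

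## 2. Preliminaries on silting objects

In this section, $p:X\to\operatorname{Spec}R$ is a projective crepant resolution of a Gorenstein normal affine variety, and $\mathcal T=\mathcal D^{\mathrm b}(\mathsf{coh}\,X)$. For $A,B\in\mathcal T$, the $R$-module $\bigoplus_n\operatorname{Hom}(A,B[n])$ is finitely generated. Thus the hypotheses of silting reduction are satisfied.

**Proposition 2.1** (see [IY, Section 3]). *Let $P\in\mathcal T$ be presilting. Put $\mathcal U=\mathcal T/\operatorname{thick}P$ and*
$$
\mathcal Z=\{A\in\mathcal T\mid\operatorname{Hom}(A,P[n])=0=\operatorname{Hom}(P,A[n])\text{ for all }n>0\}.
$$
*Every object of $\mathcal U$ is isomorphic to an object of $\mathcal Z$. For $A,B\in\mathcal Z$, the map $\operatorname{Hom}_{\mathcal T}(A,B[n])\to\operatorname{Hom}_{\mathcal U}(A,B[n])$ is surjective for $n=0$ and bijective for $n>0$.*

In particular, for all $A,B\in\mathcal U$ the module $\operatorname{Hom}_{\mathcal U}(A,B[n])$ is finitely generated over $R$, and it vanishes for $n\gg0$.

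**Lemma 2.2.** *With this notation, let $V_1,\dots,V_m\in\mathcal T$. Assume that $\operatorname{Hom}_{\mathcal U}(V_a,V_b[n])=0$ if $n\ge2$, and also if $n=1$ and $a\le b$. Then $\operatorname{thick}(P,V_1,\dots,V_m)$ has a silting object.*

*Proof.* We first work in $\mathcal U$. We construct presilting objects $P_a$ which are iterated extensions of copies of $V_1,\dots,V_a$ and generate the same thick subcategory. Put $P_1=V_1$.

Given $P_{a-1}$, the assumption implies $\operatorname{Hom}(P_{a-1},V_a[n])=0$ for $n\ge1$ and $\operatorname{Hom}(V_a,P_{a-1}[n])=0$ for $n\ge2$. Generators of the $R$-module $\operatorname{Hom}(V_a,P_{a-1}[1])$ define a triangle
$$
P_{a-1}^{\oplus r}\to V'\to V_a\to P_{a-1}^{\oplus r}[1].
$$
For $n>0$, the long exact sequences give
$$
\operatorname{Hom}(V',P_{a-1}[n])=\operatorname{Hom}(P_{a-1},V'[n])=\operatorname{Hom}(V',V_a[n])=0 .
$$
Hence $\operatorname{Hom}(V',V'[n])=0$, and we may take $P_a=P_{a-1}\oplus V'$.

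Finally, we represent $P_m$ by an object $A\in\mathcal Z$. By Proposition 2.1, $P\oplus A$ is the desired silting object. ∎

The next lemma is a standard consequence of the Calabi–Yau property.

**Lemma 2.3.** *Any silting object $V$ of $\mathcal T$ is tilting, and $\operatorname{End}(V)$ is an NCCR of $R$.*

*Proof.* Put $\Lambda=\mathbf R\operatorname{Hom}(V,V)$. Since $p^!\mathcal O\cong\mathcal O_X$, Grothendieck duality gives $\Lambda\cong\mathbf R\operatorname{Hom}_R(\Lambda,R)$. The left side lies in degrees $\le0$, so the right side lies in degrees $\ge0$. Thus $V$ is tilting. An algebra derived equivalent to a projective crepant resolution is an NCCR by [IW, Corollary 4.15]. ∎

We also use the following fact.

**Lemma 2.4** (see [VdB1, Lemma 3.2.2]). *Let $W$ be projective over a noetherian affine scheme, with fibres of dimension at most one. If $A$ is an ample and globally generated line bundle, then $\mathcal O_W\oplus A$ generates $\mathcal D(W)$.*

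## 3. Crepant resolutions of extended Rees algebras

In this section and the next, we assume (C1) and (C2), and put $R=R(Y,E)$.

### 3.1. Ordering the components

**Lemma 3.1.** *We can write $E=D_1+\dots+D_N$ with prime divisors $D_j$, not necessarily distinct, such that the following holds. Put $B_j=D_{j+1}+\dots+D_N$. If $D_j$ is proper, then $-B_{j-1}|_{D_j}$ is big.*

*Proof.* Every line bundle on $Y$ has a non-zero section, because $Y$ is birational over an affine variety. Hence there is a divisor $H\ge E$ with $-H$ ample.

Put $B_0=E$. Given $B_{j-1}\neq0$, let $s>0$ be the smallest number with $sH\ge B_{j-1}$. We choose a component $D_j$ of $B_{j-1}$ which does not occur in $sH-B_{j-1}$. Then
$$
-B_{j-1}|_{D_j}=-sH|_{D_j}+(sH-B_{j-1})|_{D_j}
$$
is the sum of an ample and an effective $\mathbb Q$-divisor. ∎

We fix such an order.

### 3.2. The universal case

We use the standard small resolution $\mathbb X$ of the hypersurface $uv=z_1\cdots z_N$. It is the blow-up of the ideals $(u,z_1\cdots z_j)$ for $0<j<N$, and it is covered by the charts
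$$
\mathbb X_l=\operatorname{Spec}\Bbbk[z_1,\dots,z_N,x_l,y_l]/(x_ly_l-z_l),\qquad x_l=\frac{u}{z_1\cdots z_{l-1}},\quad y_l=\frac{z_1\cdots z_l}{u}
$$
for $l=1,\dots,N$. In particular, $\mathbb X\to\mathbb A^N$ is flat with fibres of dimension one.

The variety $\mathbb X$ is toric, with toric divisors $F_l$ and $F_l'$. A monomial $z^au^m$ has order $a_l+m$ along $F_l$ and order $a_l$ along $F'_l$. The chart $\mathbb X_l$ meets precisely $F_1,\dots,F_l,F'_l,\dots,F'_N$. Thus $F_l\cap F'_{l'}=\emptyset$ if $l'<l$.

We abbreviate $F_{\le j}=F_1+\dots+F_j$, and similarly for other sums. Put
$$
\mathbb L_j=\mathcal O(-F_{\le j})=(u,z_1\cdots z_j)\mathcal O_{\mathbb X}\qquad(0\le j\le N).
$$
Then $\mathbb L_0=\mathcal O$ and $\mathbb L_N=u\mathcal O$.

**Lemma 3.2.** *Let $G=\sum_l(\alpha_lF_l+\alpha_l'F'_l)$ and $\delta_l=\alpha'_l-\alpha_l$. Then $\mathrm H^i(\mathcal O(G))=0$ for $i\ge2$. The space $\mathrm H^1(\mathcal O(G))$ is non-zero in the degree of $z^au^m$ if and only if*
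$$
r=\min\{l\mid a_l+m+\alpha_l<0\}\quad\text{and}\quad r'=\max\{l\mid a_l+\alpha'_l<0\}
$$
*both exist and $r'<r$. In this case it is spanned by the cochain $z^au^m$ on $\mathbb X_{r'}\cap\mathbb X_{r'+1}$, and $\delta_{r'}<m<\delta_r$.*

*Proof.* We have $\mathbb X_{l+1}\cap(\mathbb X_1\cup\dots\cup\mathbb X_l)=\mathbb X_{l+1}\cap\mathbb X_l$. By Mayer–Vietoris, the cohomology is computed by
$$
\bigoplus_{l=1}^N\Gamma(\mathbb X_l,\mathcal O(G))\to\bigoplus_{l=1}^{N-1}\Gamma(\mathbb X_l\cap\mathbb X_{l+1},\mathcal O(G)).
$$
Put $r=N+1$ or $r'=0$ if the corresponding set is empty. The monomial is a section on $\mathbb X_l$ if and only if $r'<l<r$. It is a section on $\mathbb X_l\cap\mathbb X_{l+1}$ if and only if $r'\le l<r$. This gives the description of $\mathrm H^1$.

The last inequalities follow from
$$
a_{r'}+\alpha'_{r'}<0\le a_{r'}+m+\alpha_{r'},\qquad a_r+m+\alpha_r<0\le a_r+\alpha'_r .\qquad∎
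$$

Fix $0<j<N$. Put $\mathbb K=\mathcal O(-F_{\le N}-F'_j)$ and $b=z_jz_{j+1}\cdots z_N$. Since $F'_j$ and $F_{>j}$ are disjoint, we have an exact sequence
$$
0\to\mathbb K\to z_j\mathbb L_{j-1}\oplus\mathbb L_N\to\mathbb L_j\to0. \tag{3.1}
$$
The Koszul complex of the divisors $F_j$ and $F'_{>j}$, twisted by $\mathbb K$, is
$$
\mathbb S=\big[\,b\,\mathbb L_j\to z_j\mathbb L_N\oplus b\,\mathbb L_{j-1}\to\mathbb K\,\big]. \tag{3.2}
$$
We place it in degrees $-3,-2,-1$.

**Lemma 3.3.** *We have $\mathbf R\Gamma(\mathbb L_i^{-1}\otimes\mathbb S)=0$ for $0\le i<j$. Moreover, as a multigraded module,*
$$
\mathbf R\Gamma(\mathbb L_j^{-1}\otimes\mathbb S)\cong\Bbbk[z_1,\dots,z_N]/(z_j,\ z_{j+1}\cdots z_N).
$$

*Proof.* Let $i\le j$ and $G=-F_{>i}-F'_j$. The four line bundles in $\mathbb L_i^{-1}\otimes\mathbb S$ are $\mathcal O(G-\epsilon F_j-\epsilon'F'_{>j})$ with $\epsilon,\epsilon'\in\{0,1\}$.

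We first show that their global sections form an exact sequence. It suffices to check surjectivity on monomials. Let $z^au^m$ be a section of $\mathcal O(G)$ but not of $\mathcal O(G-F_j)$. Then $a_j\ge1$ and $a_j+m\le1$, so $m\le0$. For $l>j$ we obtain $a_l\ge1-m\ge1$. Hence the monomial is a section of $\mathcal O(G-F'_{>j})$.

Next we apply Lemma 3.2. If $i<j$, then all $\delta_l$ belong to $\{0,1\}$, so $\mathrm H^1$ vanishes.

If $i=j$, then $\delta_l$ equals $0$ for $l<j$, equals $\epsilon-1$ for $l=j$, and equals $1-\epsilon'$ for $l>j$. Thus $\mathrm H^1\ne0$ forces $\epsilon=\epsilon'=0$, $r'=j$ and $m=0$. The monomials which occur are the $z^a$ with $a\ge0$, $a_j=0$, and $a_l=0$ for some $l>j$. They are all represented on $\mathbb X_j\cap\mathbb X_{j+1}$, so they form the asserted cyclic module. It lies in total degree $0$. ∎

### 3.3. The resolution and its filtration

The torus $\mathbb G_m^N$ acts on $\mathbb X$ by scaling the $z_l$ and fixing $u$. The divisors $D_l$ define a morphism $Y\to[\mathbb A^N/\mathbb G_m^N]$. Let
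$$
q:X\to Y
$$
be the pull-back of $[\mathbb X/\mathbb G_m^N]$. Locally on $Y$, this substitutes an equation $f_l$ of $D_l$ for $z_l$.

We denote the pull-backs of $\mathbb L_j,\mathbb K,\mathbb S$ by $\mathcal L_j,\mathcal K,\mathcal S$. A factor $z_l$ in (3.1) or (3.2) becomes a twist by $q^*\mathcal O(-D_l)$, and $\mathcal L_N\cong\mathcal L_0=\mathcal O_X$. Since $\mathbb X\to\mathbb A^N$ is flat, derived push-forward commutes with this base change.

**Proposition 3.4.** *We have*
$$
\mathbf Rq_*\mathcal O_X=\mathcal O_Y[u]\oplus\bigoplus_{n>0}\mathcal O(-nE)u^{-n}.
$$
*The ring $R=\Gamma(X,\mathcal O_X)$ is a Gorenstein normal domain, and $X\to\operatorname{Spec}R$ is a projective crepant resolution.*

*Proof.* The formula follows from Lemma 3.2 with $G=0$. The charts $x_ly_l=f_l$ are smooth because $D_l$ is smooth. The relative dualizing sheaf of $q$ is generated by $du/u$, so $\omega_X$ is the pull-back of $\omega_S$.

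The variety $X$ is projective over $Z=\operatorname{Spec}_Y(q_*\mathcal O_X)$. Since $\mathcal O(-E)$ is semiample, finitely many elements of $R$ define a finite morphism $Z\to Y\times\mathbb A^n$. Hence $X$ is projective over an affine variety. It follows that $R$ is a finitely generated normal domain and that $p:X\to\operatorname{Spec}R$ is projective. It is birational because $R[u^{-1}]=S[u^{\pm1}]$.

By Grauert–Riemenschneider vanishing, $R$ has rational singularities. Finally, $\omega_R=p_*\omega_X$ is invertible and $p^*\omega_R=\omega_X$. ∎

We define
$$
\mathcal T_j=\operatorname{thick}\{\mathcal L_i\otimes q^*F\mid 0\le i\le j,\ F\in\mathcal D^{\mathrm b}(\mathsf{coh}\,Y)\}.
$$

**Lemma 3.5.** *The object $q^*T$ is silting in $\mathcal T_0$, and $\mathcal T_{N-1}=\mathcal D^{\mathrm b}(\mathsf{coh}\,X)$.*

*Proof.* The first assertion follows from (C1) and Proposition 3.4.

For the second, let $M\in\mathcal D(X)$ satisfy $\mathbf Rq_*(\mathcal L_j^{-1}\otimes M)=0$ for all $j<N$. By [Nee], it suffices to show $M=0$. We may assume that $Y$ is affine and that all $D_l$ are principal.

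Put $\mathbb M_j=\mathbb L_1\otimes\dots\otimes\mathbb L_j$. The bundle $\mathbb M_{j-1}$ has a section vanishing only on $F'_{<j}$, and $\mathbb L_j$ has a section vanishing only on $F_{>j}$. These loci are disjoint, so we obtain exact sequences
$$
0\to\mathcal O\to\mathbb M_{j-1}\oplus\mathbb L_j\to\mathbb M_j\to0 .
$$
Thus $M$ is right orthogonal to $\mathcal O_X$ and to the pull-back of $\mathbb M_{N-1}$. The latter is ample and globally generated, and $X\to Z$ has fibres of dimension at most one. Hence $M=0$ by Lemma 2.4. ∎

## 4. Construction of tilting complexes

Throughout Subsections 4.1–4.3, we fix $0<j<N$ and assume that $\mathcal T_{j-1}$ has a silting object. We put
$$
\mathcal U=\mathcal D^{\mathrm b}(\mathsf{coh}\,X)/\mathcal T_{j-1},\qquad D=D_j,\qquad W=D\cap B_j,\qquad\langle F\rangle=\mathcal L_j\otimes q^*F .
$$
The intersection is scheme-theoretic. In particular, $W=D$ if $D$ occurs in $B_j$.

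### 4.1. Morphisms in the quotient category

Each $M\in\mathcal D(X)$ fits into a triangle $M'\to M\to\overline M$, where $M'$ lies in the localizing subcategory generated by $\mathcal T_{j-1}$ and $\mathbf Rq_*(\mathcal L_i^{-1}\otimes\overline M)=0$ for $i<j$. For a perfect complex $A$, put
$$
\mathsf H(A,M)=\mathbf Rq_*(A^\vee\otimes\overline M),\qquad\Phi M=\mathsf H(\mathcal L_j,M),\qquad\mathcal B=\Phi\mathcal L_j .
$$
The functor $\mathsf H$ kills $\mathcal T_{j-1}$ in each variable, so it can be applied to morphisms of $\mathcal U$. By [Nee], for perfect $A$ and $M$ we have
$$
\operatorname{Hom}_{\mathcal U}(A,M[n])=\mathrm H^n(Y,\mathsf H(A,M)). \tag{4.1}
$$

The defining properties of the triangle are preserved by tensoring with vector bundles from $Y$, and by restricting to open subsets of $Y$. Hence the construction is local on $Y$, and
$$
\mathsf H(\langle F\rangle,M)=F^\vee\otimes\Phi M,\qquad \Phi\langle G\rangle=\mathcal B\otimes G .
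$$
By (4.1), an object $M\in\mathcal T_j$ with $\Phi M=0$ is zero in $\mathcal U$.

**Proposition 4.1.**

1. *We have $\mathcal H^n\mathcal B=0$ for $n>0$, and the unit induces $\mathcal O_W\cong\mathcal H^0\mathcal B$. If $W=D$, then $\mathcal H^{-1}\mathcal B\cong\mathcal O_D(-B_j)$.*
2. *For every $M\in\mathcal D(X)$, the sheaves $\mathcal H^n\Phi M$ are $\mathcal O_W$-modules.*
3. *Let $F,G$ be vector bundles on $Y$. A morphism $\varphi:\langle F\rangle\to\langle G\rangle$ in $\mathcal U$ determines a map $\sigma(\varphi):F|_W\to G|_W$. The maps induced by $\Phi\varphi$ and $\mathsf H(\varphi,M)$ on cohomology sheaves are those induced by $\sigma(\varphi)$.*

*Proof.* By Proposition 2.1 and (4.1), $\mathrm H^n(Y,T^\vee\otimes\mathcal B)=0$ for $n\gg0$. Since $T$ is a tilting bundle, $\mathcal B$ is bounded above.

The middle terms of (3.1) and (3.2) pull back to objects of $\mathcal T_{j-1}$. Therefore $\mathcal L_j\cong\mathcal K[1]$ in $\mathcal U$, and there is a triangle
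$$
\langle\mathcal O(-B_{j-1})\rangle[2]\to\mathcal L_j\to\mathcal S\to .
$$
By Lemma 3.3 and base change, $\overline{\mathcal S}=\mathcal S$ and $\Phi\mathcal S=\mathcal O_D\otimes^{\mathbf L}\mathcal O_{B_j}$. Applying $\Phi$, we obtain a triangle
$$
\mathcal B(-B_{j-1})[2]\to\mathcal B\to\big[\mathcal O_D(-B_j)\to\mathcal O_D\big]\to ,
$$
whose third term lies in degrees $-1$ and $0$.

The top cohomology sheaf of $\mathcal B$ is therefore a cohomology sheaf of the third term. Hence $\mathcal B$ lies in degrees $\le0$, and it agrees with the third term in degrees $0$ and $-1$. If $W=D$, the differential of the third term is zero. This gives the isomorphisms of sheaves in (1).

Now restrict to an affine open subset $V\subset Y$. By (4.1), $\Gamma(V,\mathcal H^0\mathcal B)$ is the endomorphism algebra of $\mathcal L_j$ in the quotient category over $V$. It is cyclic as an $\mathcal O(V)$-module, so its unit map is surjective by Nakayama's lemma. This proves (1). Each $\Gamma(V,\mathcal H^n\Phi M)$ is a module over this algebra, which proves (2).

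We define $\sigma$ as the edge map $\mathrm H^0(F^\vee\otimes G\otimes\mathcal B)\to\mathrm H^0(F^\vee\otimes G\otimes\mathcal O_W)$. Over $V$ it is bijective. Thus $\varphi$ agrees over $V$ with the pull-back of any map $F|_V\to G|_V$ lifting $\sigma(\varphi)$. This proves (3). ∎

We use the hypercohomology spectral sequence also for unbounded complexes. It converges because $Y$ has finite cohomological dimension.

**Lemma 4.2.** *Let $G_1,\dots,G_m$ be line bundles on $Y$, and put $G_{ab}=G_a^{-1}\otimes G_b$. Assume the following.*

- (a) *$\mathrm H^2(W,G_{ab})=0$ for all $a,b$.*
- (b) *$\mathrm H^1(W,G_{ab})=0$ and $\mathrm H^2(W,G_{ab}\otimes\mathcal H^{-1}\mathcal B)=0$ for $a\le b$.*
- (c) *If $M\in\mathcal D(X)$ satisfies $\mathbf R\Gamma(G_a^{-1}\otimes\Phi M)=0$ for all $a$, then $\Phi M=0$.*

*Then $\mathcal T_j$ has a silting object.*

*Proof.* We have $\operatorname{Hom}_{\mathcal U}(\langle G_a\rangle,\langle G_b\rangle[n])=\mathrm H^n(G_{ab}\otimes\mathcal B)$. Since $\dim W\le2$, the only terms of positive total degree in the spectral sequence are those named in (a), of degree two, and those named in (b), of degree one. Thus Lemma 2.2 applies to the objects $\langle G_a\rangle$.

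By (c), an object right orthogonal to $\mathcal T_{j-1}$ and to all shifts of the $\langle G_a\rangle$ is right orthogonal to $\mathcal T_j$. Hence these compact objects generate $\mathcal T_j$ as a thick subcategory [Nee]. ∎

When $D$ is proper, $\omega_Y|_D$ is trivial. Adjunction and Lemma 3.1 then give
$$
\mathcal O_D(-B_j)\cong\omega_D\otimes\Theta,\qquad\text{where }\Theta=\mathcal O_D(-B_{j-1})\text{ is big}. \tag{4.2}
$$
In particular, $\mathrm H^2(D,\mathcal O_D(-B_j))=0$ by Serre duality.

### 4.2. Fibres of dimension at most one

**Proposition 4.3.** *If $D$ is not proper, or if $D$ does not occur in $B_j$, then $\mathcal T_j$ has a silting object.*

*Proof.* In both cases the fibres of $W\to\operatorname{Spec}S$ have dimension at most one. So $\mathrm H^{\ge2}(W,-)$ vanishes on quasi-coherent sheaves.

We claim that $\mathrm H^1(\mathcal O_W)=0$. If $D$ is not proper, this group is a quotient of $\mathrm H^1(\mathcal O_D)=0$. Otherwise $W$ is a divisor on the rational surface $D$, and the group embeds in $\mathrm H^2(\mathcal O_D(-B_j))=0$.

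Let $G_1=\mathcal O_Y$, and let $G_2$ be very ample. Then (a) and (b) of Lemma 4.2 hold. If $M$ is as in (c), then the spectral sequence degenerates. Hence $\mathbf R\Gamma(G_a^{-1}\otimes\mathcal H^n\Phi M)=0$ for all $a$ and $n$. By Lemma 2.4, $\Phi M=0$. ∎

### 4.3. Rational surfaces

In this subsection $D$ is proper and $W=D$. Then $\mathcal H^{-1}\mathcal B\cong\omega_D\otimes\Theta$.

The group $\operatorname{Pic}D$ is free, so by (C2) we can fix a splitting of $\operatorname{Pic}Y\to\operatorname{Pic}D$. Using it, we write $\langle G\rangle$ for any sum $G$ of line bundles on $D$. The next lemma lifts exact sequences on $D$ to $\mathcal U$.

**Lemma 4.4.** *Let $0\to C_r\to\dots\to C_0\to0$ be an exact sequence of sums of line bundles on $D$. Let $Z_k\subset C_k$ be the image of $C_{k+1}$. Assume that $C_k^\vee\otimes Z_{k-1}$ is generically generated by global sections for $1\le k\le r$. Then each of $\langle C_0\rangle$ and $\langle C_r\rangle$ lies in the thick subcategory of $\mathcal U$ generated by the other $\langle C_k\rangle$.*

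*Proof.* Put $K_0=\langle C_0\rangle$. We construct triangles $K_k\to\langle C_k\rangle\to K_{k-1}\to$ whose first map identifies $\mathcal H^n\Phi K_k$ with $\mathcal H^n\mathcal B\otimes Z_k$ for all $n$.

Suppose that $K_{k-1}$ is given. Since $\mathrm H^2(\omega_D\otimes\Theta)=0$, generic generation implies
$$
\mathrm H^2(D,\ C_k^\vee\otimes Z_{k-1}\otimes\mathcal H^{-1}\mathcal B)=0 .
$$
By (4.1) and the spectral sequence, the surjection $C_k\to Z_{k-1}$ lifts to a morphism $\langle C_k\rangle\to K_{k-1}$.

Let $\varphi$ be its composite with $K_{k-1}\to\langle C_{k-1}\rangle$. Then $\sigma(\varphi)$ is the given differential. By Proposition 4.1(3), our morphism induces the surjections $\mathcal H^n\mathcal B\otimes C_k\to\mathcal H^n\mathcal B\otimes Z_{k-1}$. The given sequence is locally split, so the cocone $K_k$ has the required property.

Finally, $Z_r=0$ gives $\Phi K_r=0$, and hence $K_r=0$ in $\mathcal U$. The assertion follows from the triangles. ∎

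**Proposition 4.5.** *If $D$ is proper and occurs in $B_j$, then $\mathcal T_j$ has a silting object.*

*Proof.* **(Step 1)** We choose line bundles $G_a$ and a nef divisor $h\neq0$ on $D$ (cf. [HP]).

If $D=\mathbb P^2$, let $h$ be a line and take $\mathcal O,\mathcal O(h),\mathcal O(2h)$.

Otherwise, $D$ is obtained from a Hirzebruch surface $\mathbb F$ by successively blowing up points $p_1,\dots,p_t$. Let $e_i$ be the total transform of the $i$-th exceptional curve. Let $h$ be the pull-back of a fibre of $\mathbb F\to\mathbb P^1$, and let $s$ be the pull-back of a very ample divisor with $s\cdot h=1$. We take the line bundles given, in this order, by
$$
e_1,\ \dots,\ e_t,\ 0,\ h,\ s,\ s+h .
$$

In both cases the $G_a$ generate $\mathcal D(D)$, by the projective bundle and blow-up formulas [Orl].

**(Step 2)** We verify (a) and (b) of Lemma 4.2. For $a\le b$ we have $G_{ab}\cdot h\ge0$. Since $\Theta$ is big, we have $\Theta\cdot h>0$. Therefore
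$$
\mathrm H^2(G_{ab}\otimes\omega_D\otimes\Theta)\cong\mathrm H^0(G_{ab}^{-1}\otimes\Theta^{-1})^*=0 .
$$
The remaining conditions are clear for $\mathbb P^2$. In the other case, let $A,A'\in\{0,h,s,s+h\}$.

- The divisor $A-A'$ is nef, or equals $-h$, or has degree $-1$ on the fibres. So it has no higher cohomology.
- We have $\mathbf R\Gamma(\mathcal O(e_i-A))=\mathbf R\Gamma(\mathcal O(-A))$, which has no higher cohomology.
- The complex $\mathbf R\Gamma(\mathcal O(A-e_i))$ is the cocone of the evaluation map $\mathrm H^0(\mathcal O(A))\to\Bbbk$ at $p_i$. This map is surjective.
- For $i<l$, we have $\mathbf R\Gamma(\mathcal O(e_l-e_i))=\mathbf R\Gamma(\mathcal O(-e_i))=0$. The complex $\mathbf R\Gamma(\mathcal O(e_i-e_l))$ is the cocone of a map $\Bbbk\to\Bbbk$, so it has no $\mathrm H^2$.

This proves (a) and (b).

**(Step 3)** We show that all $\langle G_a(kh)\rangle$, for $k\in\mathbb Z$, lie in the thick subcategory of $\mathcal U$ generated by the $\langle G_a\rangle$.

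Lemma 4.4 applies to every line bundle twist of the Koszul complex on a basis of $\mathrm H^0(\mathcal O(h))$. Indeed, $C_k^\vee\otimes Z_{k-1}$ is then a quotient of the trivial bundle $C_k^\vee\otimes C_k$. This settles the case of $\mathbb P^2$. In the other case it gives all twists of $\mathcal O$ and $\mathcal O(s)$.

A fibre disjoint from $e_i$ gives an exact sequence
$$
0\to\mathcal O\to\mathcal O(e_i)\oplus\mathcal O(h)\to\mathcal O(e_i+h)\to0 ,
$$
to which Lemma 4.4 also applies. We obtain $\langle\mathcal O(e_i+h)\rangle$, and then all twists of $\mathcal O(e_i)$.

**(Step 4)** We verify (c). Let $M$ be as in (c), and put $\mathcal N^n=\mathcal H^n\Phi M$. By Step 3,
$$
\mathbf R\Gamma(G_a^{-1}(kh)\otimes\Phi M)=0\qquad\text{for all }a,k .
$$

Take $0\ne\alpha\in\mathrm H^0(\mathcal O_D(h))$, and let $\iota:D_\alpha\hookrightarrow D$ be its non-vanishing locus. Since $\mathrm H^2(\omega_D\otimes\Theta(h))=0$, the section $\alpha$ lifts to morphisms $\langle G_a(-(k+1)h)\rangle\to\langle G_a(-kh)\rangle$. Applying $\mathsf H(-,M)$, we obtain a direct system with terms $G_a^{-1}(kh)\otimes\Phi M$.

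Its homotopy colimit has zero hypercohomology. By Proposition 4.1(3), its cohomology sheaves are $G_a^{-1}\otimes\iota_*\iota^*\mathcal N^n$.

The morphism $\iota$ is affine. The surface $D_\alpha$ is either affine, or projective over $\mathbb A^1$ with fibres of dimension one. Hence these sheaves have no $\mathrm H^{\ge2}$, and the spectral sequence degenerates. We conclude that
$$
\mathbf R\Gamma(G_a^{-1}\otimes\iota_*\iota^*\mathcal N^n)=0\qquad\text{for all }a,n .
$$
Since the $G_a$ generate $\mathcal D(D)$, we have $\iota^*\mathcal N^n=0$. The sets $D_\alpha$ cover $D$, so $\Phi M=0$. Thus Lemma 4.2 applies. ∎

### 4.4. Proof of Theorem 1.3

By Lemma 3.5, $\mathcal T_0$ has a silting object. By Propositions 4.3 and 4.5 and induction, so does $\mathcal T_{N-1}=\mathcal D^{\mathrm b}(\mathsf{coh}\,X)$. The theorem now follows from Proposition 3.4 and Lemma 2.3. ∎

## 5. NCCRs arising from weighted dimer models

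Let $Q$ be the quiver of a consistent dimer model with polygon $\Delta$, and let $S=R_\Delta$. Let $\mathcal M_\theta$ be the moduli space of $\theta$-stable representations of the Jacobian algebra with dimension vector $(1,\dots,1)$. Here stability means that $\theta(V')>0$ for every non-zero proper subrepresentation $V'$.

**Theorem 5.1** (see [IU1, IU2, IU3], and [Nak, Section 2] for a summary).

1. *For generic $\theta$, the space $\mathcal M_\theta$ is a projective toric crepant resolution of $\operatorname{Spec}S$. Its tautological bundle $\bigoplus_{i\in Q_0}\mathcal E_i$ is tilting.*
2. *Let $Y_x$ be the toric divisor of a lattice point $x\in\Delta$. The arrows $a$ whose maps $\mathcal E_{\mathsf{tl}(a)}\to\mathcal E_{\mathsf{hd}(a)}$ vanish on $Y_x$ form a perfect matching $\mathsf D_x$ with $[\mathsf D_x]=x$. They vanish there to order one.*
3. *Every lattice polygon arises from a consistent dimer model. Every projective crepant resolution of $\operatorname{Spec}S$ is isomorphic to some $\mathcal M_\theta$.*

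Let $Y$ be a projective toric crepant resolution, and let $E=\sum_x g(x)Y_x$ be effective and non-zero. Then (C2) holds automatically. Indeed, each $Y_x$ is a smooth toric surface whose fan has convex support. Its Picard group is generated by restrictions of the neighbouring toric divisors.

A monomial $\chi^mu^n$ belongs to $R(Y,E)$ if and only if $m(x)\ge0$ and $m(x)+ng(x)\ge0$ for all lattice points $x\in\Delta$. Here we regard $m$ as an affine function on $\Delta$. Thus
$$
R(Y,E)=R_P,\qquad P=\operatorname{conv}\{(x,0),(x,g(x))\mid x\in\Delta\cap\mathbb Z^2\}. \tag{5.1}
$$

**Theorem 5.2.** *If $w$ is generic, then $R_{P_w}$ has an NCCR.*

*Proof.* Put $\theta=\theta_w$ and $Y=\mathcal M_\theta$. For $\eta\in\mathbb Z^{Q_0}$ with $\sum_i\eta_i=0$, put $L_\eta=\bigotimes_i\mathcal E_i^{\eta_i}$. The monomial $\prod_a a^{w(a)}$ is a section of $L_{-\theta}$ with divisor
$$
E=\sum_x w(\mathsf D_x)Y_x .
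$$
Hence $\mathcal O(-E)\cong L_\theta$, which is ample.

**(Step 1)** We show that $R(Y,E)=R_{P_w}$. By (5.1), it suffices to prove $w(\mathsf D)\le w(\mathsf D_x)$ whenever $[\mathsf D]=x$.

The two matchings have the same homology class. So there is a function $c:Q_0\to\mathbb Z$ with
$$
1_{\mathsf D}(a)-1_{\mathsf D_x}(a)=c(\mathsf{hd}(a))-c(\mathsf{tl}(a))\qquad(a\in Q_1).
$$
The function $c$ does not decrease along arrows outside $\mathsf D_x$. Hence each set $\{c\ge k\}$ supports a subrepresentation of the $\theta$-stable representation at a general point of $Y_x$. Therefore
$$
w(\mathsf D_x)-w(\mathsf D)=\sum_i c(i)\theta_i=\sum_{k\in\mathbb Z}\theta(\{c\ge k\})\ge0 .
$$
Every arrow belongs to some perfect matching, so this also shows $E\neq0$.

**(Step 2)** We verify (C1) for $T=\bigoplus_i\mathcal E_i$. The case $n=0$ is Theorem 5.1(1).

For $n\ge1$, the summands of $\mathcal End(T)(-nE)$ are the bundles $L_\eta$ with $\eta=n\theta+e_l-e_i$. Let $V'$ be a non-zero proper subrepresentation of a $\theta$-stable representation. Since $\theta$ is integral, we have $\theta(V')\ge1$, and hence $\eta(V')\ge n-1\ge0$.

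Thus every point of $Y$ is $\eta$-semistable, and $L_\eta$ is semiample by [Kin]. Since $Y$ is a crepant resolution, the relative Kawamata–Viehweg theorem gives $\mathrm H^{>0}(Y,L_\eta)=0$. The assertion follows from Theorem 1.3. ∎

**Corollary 5.3.** *Let $g$ and $P_k$ be as in Corollary 1.2. Then $R_{P_k}$ has an NCCR for all sufficiently large $k$.*

*Proof.* The triangulation defines a crepant resolution $Y$. Put $E=\sum_x g(x)Y_x$. Since $g$ is strictly concave with respect to the triangulation, $-E$ is ample. By Theorem 5.1, $Y$ has a tilting bundle. By Serre vanishing, (C1) holds for $kE$ when $k\gg0$. We conclude by (5.1) and Theorem 1.3. ∎

**Remark 5.4.** Every point $(x,kg(x))$ with $x\in\Delta\cap\mathbb Z^2$ is a vertex of $P_k$. Thus the class group of $R_{P_k}$ has rank at least $|\Delta\cap\mathbb Z^2|-4$. The same holds for $P_w$.

We close with a toric and a non-toric example.

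**Example 5.5.** Let $\Delta$ be the triangle with vertices $(-1,2),(-2,0),(1,-1)$, which is the toric diagram of $\frac17(1,2,4)$. Let $g$ be the concave function with value $0$ at the vertices and value $1$ at the three interior lattice points. Then $P_k$ is an octahedron of normalized volume $12k$.

The exceptional divisors $D,D',D''$ are Hirzebruch surfaces, and we use the divisor $k(D+D'+D'')$. In Lemma 3.1 we may repeat $D,D',D''$ in this order.

The tautological bundle has seven summands. Each of the first $3k-3$ steps uses Proposition 4.5 with four line bundles. The last two steps use Proposition 4.3, with $W$ a chain of two rational curves and a single rational curve. These have Euler numbers $3$ and $2$. The sum $7+4(3k-3)+3+2$ equals the volume $12k$, as expected.

**Example 5.6.** Let $D$ be a del Pezzo surface, and let $\rho:Y\to D$ be the total space of $\omega_D$. Then $Y$ is a crepant resolution of the anticanonical cone, and it has a tilting bundle [VdB2, Section 7].

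Let $C$ be an effective divisor on $D$ with smooth rational components, and choose $a>0$ such that $-aK_D-C$ is ample. We identify $D$ with the zero section and put $E=aD+\rho^*C$. Then $-E$ is ample and (C2) holds. Hence $R(Y,kE)$ has an NCCR for all sufficiently large $k$.
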